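# Stochastic ordering, entropy and finitary isomorphisms of Bernoulli shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when two Bernoulli shifts on a totally ordered alphabet are isomorphic through a map that increases no coordinate. Monotone factor maps were known to exist when the entropy drops strictly, and monotone isomorphisms were known for two letters. The general case of equal entropies and the existence of finitary maps were left open.

We prove that stochastic domination and equality of entropies are necessary and sufficient for a monotone isomorphism, and that this map and its inverse can be taken finitary. As a corollary, we characterise the existence of monotone finitary factor maps. The isomorphism is a limit of order-preserving couplings built from solutions to network flow problems.

We also prove that, for finite alphabets and equal entropies, every coupling of the one-site laws is realised by an isomorphism. This gives monotone isomorphisms for all finite partial orders. An example shows that these cannot always be finitary.

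## 1. Introduction

Stochastic domination and entropy give two classical ways of comparing i.i.d. sequences. By Strassen's theorem [14], a law $p$ dominates a law $q$ exactly when the two sequences can be coupled so that the first lies above the second. By the theorems of Sinai [12] and Ornstein [10], the second sequence is a shift-equivariant function of the first when $H(p)\ge H(q)$, and an invertible one when $H(p)=H(q)$. Keane and Smorodinsky [8, 9] showed that, for finite alphabets, these functions can be *finitary*: each output letter is read from a finite, random window of the input.

The question is whether one map can realise both comparisons. For finite alphabets, with $p$ dominating $q$, the following is known.

- Ball [2] constructed a monotone finitary factor map when $H(p)>H(q)$ and $q$ has two letters.
- Quas and Soo [11] obtained a monotone factor map whenever $H(p)>H(q)$. Their Baire category argument does not give a finitary map.
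- Soo [13] obtained a monotone isomorphism for two letters and equal entropies, again by category, using markers common to both shifts.

Related problems for Poisson processes are treated in [7]. These works leave two questions. Is there a monotone version of Ornstein's theorem for general $p$ and $q$? Are there monotone versions of the Keane–Smorodinsky theorems? To our knowledge both have remained open, and a monotone finitary isomorphism was not known even for two letters.

Our main result answers both questions positively. The approach has a parallel in the work of Gouet, López and Sanz [6] on particle systems. They assemble an order-preserving coupling from local flow problems whose arcs are the pairs of moves that respect the order, and the solutions for single sites fix the capacities for pairs of sites. We solve flow problems over infinitely many scales. The nodes are words, and the arcs at each scale are those left open by the previous one. In the limit each sequence has a single partner.

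The results go beyond [2, 11, 13] in three respects. First, equal entropies are allowed for every totally ordered alphabet, finite or countable. Second, the maps are finitary. Third, if finitariness is not required and the alphabets are finite, the joint law of input and output at a site can be prescribed arbitrarily.

Several tools are borrowed. Markers, and the removal of cycles from a coupling, go back to Keane and Smorodinsky and their marriage lemma; see also [5, 11]. Using the spare randomness of one region to code another appears in [2, 5, 7, 11]. Section 4.4 uses the category method of Burton and Rothstein [4], an alternation of single letters and blocks as in [11], and random hashing as in [3]. The new ingredient is the class of joinings in Definition 4.1. It can be refined from either side, so the two shifts need no common markers.

Section 2 states the results and proves the easy implications. Section 3 studies the flow problems. Section 4 constructs the isomorphisms, and Section 5 gives examples.

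### 1.1. Notation and preliminaries

Let $p,q$ be probabilities on a finite or countable set $W$, with supports $A,B$. Their entropies, $H(p)=-\sum_w p(w)\log p(w)$ and $H(q)$, are assumed finite throughout. Put $\mu=p^{\mathbb Z}$ and $\nu=q^{\mathbb Z}$.

Points of $(A\times B)^{\mathbb Z}$ are written $z=(x,y)$. The *past* is $z_{(-\infty,0)}$ and the *future* is $z_{[0,\infty)}$. A word over $A\times B$ is a pair $(X,Y)$ of words of equal length $|X|=|Y|$. We write $p(X)=\prod_i p(X_i)$, and likewise $q(Y)$. The marginals of a measure $\pi$ on such pairs are $\pi_1$ and $\pi_2$.

A *factor map* is a measurable $\phi:A^{\mathbb Z}\to B^{\mathbb Z}$ that commutes with the shift and sends $\mu$ to $\nu$. It is an *isomorphism* if it is invertible modulo null sets. It is *finitary* if almost every $x$ lies in a cylinder on which $\phi(\cdot)_0$ is almost surely constant. An isomorphism is called finitary if both it and its inverse are.

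### 1.2. Joinings

A *joining* is a shift-invariant coupling of $\mu$ and $\nu$. Write $\lambda'\prec\lambda$ if every word of probability zero under $\lambda$ has probability zero under $\lambda'$.

Let $D_1(\lambda)$ be the $\mu$-measure of the set of $x$ for which there are $n\ge0$ and $e\in B$ with
$$\lambda\{(x',y'):\ x'_{[-n,n]}=x_{[-n,n]},\ y'_0\ne e\}=0 .$$
Define $D_2(\lambda)$ by exchanging the coordinates. If $\lambda'\prec\lambda$, then $D_i(\lambda')\ge D_i(\lambda)$. If $D_1(\lambda)=D_2(\lambda)=1$, then $\lambda$ is carried by the graph of a finitary isomorphism.

Given a random word of finite mean length, concatenate independent copies of it from site $0$ onwards. The Cesàro limit of the shifts of this sequence is its *stationary concatenation*. Suppose that the word is generated piece by piece and that, given the earlier pieces, the next one has a fixed length $j$ and is a coupling of $p^j$ and $q^j$. Then each coordinate of the concatenation is i.i.d., so the stationary concatenation is a joining.

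### 1.3. Stochastic ordering

Let $W$ be partially ordered. A coupling of two letters, words or sequences is *monotone* if almost surely $x_i\ge y_i$ for all $i$. We say that $p$ *dominates* $q$ if they have a monotone coupling. A factor map is *monotone* if $\phi(x)_i\le x_i$ for all $i$ and almost every $x$.

## 2. Main result

For a totally ordered $W$, consider the conditions
$$\sum_{w'\ge w}q(w')\le\sum_{w'\ge w}p(w'),\qquad\forall\,w\in W, \tag{1}$$
$$H(p)=H(q). \tag{2}$$
Condition (1) is equivalent to $p$ dominating $q$.

**Theorem 2.1.** *Let $p,q$ be probabilities of finite entropy on a finite or countable totally ordered set. The following statements are equivalent:*

*(a) There is a monotone isomorphism from $\mu$ to $\nu$.*

*(b) Conditions (1) and (2) hold.*

*(c) There is a monotone finitary isomorphism from $\mu$ to $\nu$.*

*Proof.* Statement (c) contains (a). Under (a), the law of $(x_0,\phi(x)_0)$ is a monotone coupling, which gives (1). The invariance of Kolmogorov–Sinai entropy gives (2). That (b) implies (c) is proved in Sections 3 and 4. ∎

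**Corollary 2.2.** *In the same setting, a monotone finitary factor map from $\mu$ to $\nu$ exists if and only if (1) holds and $H(p)\ge H(q)$.*

*Proof.* Necessity follows as above, since factor maps do not increase entropy. Conversely, choose a law $s$ on some set $\{1,\dots,m\}$ with $H(s)=H(p)-H(q)$. Order $W\times\{1,\dots,m\}$ lexicographically. Then $p\otimes\delta_m$ dominates $q\otimes s$ and has the same entropy. Apply Theorem 2.1 and discard the second component. ∎

The next result involves no order.

**Theorem 2.3.** *Let $A,B$ be finite and $H(p)=H(q)$. For every coupling $\rho$ of $p$ and $q$ there is an isomorphism $\phi$ from $\mu$ to $\nu$ such that $(x_0,\phi(x)_0)$ has law $\rho$.*

*Remark 1.* The existence statements extend to Bernoulli shifts over $\mathbb Z^d$, and over any countable group with an element of infinite order. It suffices to apply the map on each coset of an infinite cyclic subgroup. We do not treat infinite entropy, and we give no bound on the size of the coding window.

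## 3. Network flow

We first show how to thin a coupling of long words until very little randomness is needed to pass from one word to the other. See [1] for background on flows.

### 3.1. The flow problem $P^\pi$

**Definition 3.1.** Let $\pi$ be a finite measure carried by finitely many pairs $(X,Y)$. The nodes of problem $P^\pi$ are an origin $O$, a destination $Z$, and disjoint copies of the supports of $\pi_1$ and $\pi_2$. Its arcs and bounds are given in Table 1.

| From | To | Lower bound | Upper bound |
|---|---|---|---|
| $O$ | $X$ | $\pi_1(X)$ | $\pi_1(X)$ |
| $X$ | $Y$, if $\pi(X,Y)>0$ | $0$ | $\infty$ |
| $Y$ | $Z$ | $\pi_2(Y)$ | $\pi_2(Y)$ |

*Table 1. Arcs and bounds of $P^\pi$.*

A solution is thus a measure $f$ with the marginals of $\pi$ that vanishes wherever $\pi$ does. It is *acyclic* if the pairs with $f(X,Y)>0$, viewed as undirected edges, form a forest.

**Proposition 3.2.** *$P^\pi$ has an acyclic solution $f$. For such a solution and any non-negative functions $\alpha,\gamma$,*
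$$f\{(X,Y):f(X,Y)\le\alpha(X)\wedge\gamma(Y)\}\le\sum_X\alpha(X)+\sum_Y\gamma(Y). \tag{3}$$

*Proof.* The measure $\pi$ is a solution. Take a solution with as few edges as possible. If it had a cycle, we could alternately add and subtract a constant along the cycle until some edge vanished. So it is acyclic.

Root each tree and assign each edge to its endpoint farther from the root. This assignment is injective. An edge counted in (3) has flow at most the value of $\alpha$ or $\gamma$ at its assigned node. ∎

### 3.2. Flows between long words

Assume $H(p)=H(q)=H$. For a probability $f$ on words and $\theta>0$, put
$$\Delta(f,\theta)=f\{(X,Y):f(X,Y)\le\theta f_1(X)\}.$$
Call a sequence $(\pi^n)$ of laws on words *regular* if $\pi^n_1(X)\le2p(X)$ for all $X$ and all large $n$, and if, in $\pi^n$-probability, $|X|/n$ converges to a constant and
$$\frac{\log p(X)+|X|H}{n}\to0,\qquad\frac{\log q(Y)+|Y|H}{n}\to0 .$$

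**Lemma 3.3.** *Let $(\pi^n)$ be regular. For each $n$, take $e^{o(n)}$ disjoint finite sets of words, whose total $\pi^n$-mass tends to $1$. On each set $T$, replace $\pi^n|_T$ by an acyclic solution of its flow problem, and leave $\pi^n$ unchanged elsewhere. The resulting law $f^n$ has the marginals of $\pi^n$ and satisfies $f^n\ll\pi^n$. Moreover,*
$$\Delta(f^n,e^{-\delta n})\to0\qquad\text{for every }\delta>0.$$

*Proof.* Only the last claim needs proof. Each condition in the definition of regularity concerns a single marginal, so $(f^n)$ is regular. Since $|X|=|Y|$, there is a constant $C$ such that, with $f^n$-probability tending to $1$,
$$|Y|\le Cn\qquad\text{and}\qquad f^n_1(X)\le e^{\delta n/2}q(Y).$$
If such a pair is counted in $\Delta(f^n,e^{-\delta n})$, its flow is at most $\alpha(X)\wedge\gamma(Y)$, where
$$\alpha(X)=e^{-\delta n}f^n_1(X),\qquad\gamma(Y)=e^{-\delta n/2}q(Y)\mathbf 1_{\{|Y|\le Cn\}}.$$
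By (3), these pairs have mass at most $e^{-\delta n}+Cne^{-\delta n/2}$ in each set $T$. There are $e^{o(n)}$ sets, and the mass outside them tends to $0$. ∎

Given a probability $f$ on words, fix for each $X$ in the support of $f_1$ a partition of $[0,1)$ into intervals $I_X(Y)$ of lengths $f(X,Y)/f_1(X)$.

**Lemma 3.4.** *Let $U$ be uniform on $[0,1)$, let $J$ be a random interval, and let $X$ have law $f_1$ and be independent of $(U,J)$. Define $Y$ by $U\in I_X(Y)$. Then $(X,Y)$ has law $f$, and*
$$\mathbb P\big(J\not\subseteq I_X(Y)\big)\le\Delta(f,\theta)+\mathbb P\big(U\notin J\text{ or }|J|>\theta^2\big)+2\theta .$$

*Proof.* The first claim is immediate, and it gives $\mathbb P(|I_X(Y)|\le\theta)=\Delta(f,\theta)$. Given $X$, at most $1/\theta$ intervals are longer than $\theta$. The probability that $U$ falls in one of them, within $\theta^2$ of an endpoint, is at most $2\theta$. Outside these two events, any interval of length at most $\theta^2$ that contains $U$ lies in $I_X(Y)$. ∎

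## 4. Construction of the isomorphism

In Sections 4.1–4.3 we assume (1) and (2), and fix a monotone coupling $\rho$ of $p$ and $q$. We begin with two reductions.

By (2), the conditional entropies $H_\rho(x|y)$ and $H_\rho(y|x)$ are equal. If they vanish, $\rho$ is the graph of a bijection $A\to B$, and applying it at each site proves (c). So we assume that neither letter is a function of the other under $\rho$. In particular, $|A|,|B|\ge2$.

We may also assume that there are $a\in A$ and $b\in B$ with $a<b$. Otherwise every factor map is monotone, and we are free to change the order. In that case, regard $A$ and $B$ as disjoint, choose $a,b$ with $p(a),q(b)\le1/2$, and order the letters so that
$$B\setminus\{b\}<a<b<A\setminus\{a\}.$$
Some coupling avoids $(a,b)$, and it is monotone for this order. We start again with that coupling as $\rho$.

Fix such $a<b$, together with $\bar a\in A\setminus\{a\}$ and $\bar b\in B\setminus\{b\}$.

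**Definition 4.1.** A joining is *admissible* if the letter $(a,b)$ has probability zero and there are $k,r\ge1$, distinct $u,u'\in A^r$ and distinct $v,v'\in B^r$ with the following properties.

- **(S)** The past and the future are independent given $\{x_{[-k,0)}=a^k\}$, and also given $\{y_{[-k,0)}=b^k\}$.
- **(T)** The conditional law of all coordinates other than $x_{[0,r)}$ is the same given $x_{[-k,r+k)}=a^kua^k$ as given $x_{[-k,r+k)}=a^ku'a^k$. The same holds with $y,b,v,v'$ in place of $x,a,u,u'$.

The independence in (S) survives further conditioning on a past event. Both properties remain true when $k$ is increased. Property (T) provides random bits that can be read from one sequence and have no effect on the other. Note that the definition is symmetric in the two coordinates.

### 4.1. The initial joining

The next lemma is where the total order is used.

**Lemma 4.2.** *For all large $j$ there is a monotone coupling $\sigma^1$ of $p^j$ and $q^j$ under which two distinct words $X,X'$ give the same conditional law of $Y$. There is also a monotone coupling $\sigma^2$ under which two distinct words $Y,Y'$ give the same conditional law of $X$.*

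*Proof.* Since $x$ is not a function of $y$, there are $c<c'$ and $d$ with $\rho(c,d),\rho(c',d)>0$. Put $\eta=\rho(c',d)/2$ and
$$\tilde\rho=\rho+\eta\sum_{e\in B}\rho(c,e)\big(\delta_{(c',e)}+\delta_{(c,d)}-\delta_{(c,e)}-\delta_{(c',d)}\big).$$
This is a coupling of $p$ and $q$. It is monotone, because $\rho(c,e)>0$ implies $e\le c<c'$. It also satisfies $\tilde\rho(c',e)\ge\eta\,\tilde\rho(c,e)$ for all $e$. Hence, writing $K(s,e)=\tilde\rho(s,e)/p(s)$,
$$\frac{\tilde\rho(c,e)}{q(e)}\le\frac1{1+\eta},\qquad K(c',\cdot)\ge\frac{\eta\,p(c)}{p(c')}K(c,\cdot). \tag{4}$$

Draw $(x_i,y_i)$, $1\le i<j$, independently from $\tilde\rho$. Let $F=\{x_1=\dots=x_{j-1}=c\}$. By (4),
$$t:=\mathbb P(F\mid y_1,\dots,y_{j-1})\le(1+\eta)^{1-j}.$$
Draw $x_j$ independently from $p$. If $x_j\ne c'$, draw $y_j$ from $K(x_j,\cdot)$. If $x_j=c'$, draw $y_j$ from
$$K(c,\cdot)\ \text{ on }F,\qquad\frac{K(c',\cdot)-tK(c,\cdot)}{1-t}\ \text{ off }F .$$
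The last expression is a probability for large $j$, again by (4).

Given $y_1,\dots,y_{j-1}$ and $x_j$, the law of $y_j$ is $K(x_j,\cdot)$. So we have a monotone coupling of $p^j$ and $q^j$. The words $c^j$ and $c^{j-1}c'$ give the same conditional law of $Y$. For $\sigma^2$, exchange the coordinates and reverse the order. ∎

**Proposition 4.3.** *There is a monotone admissible joining $\lambda_0$.*

*Proof.* Generate a word as follows. Draw single letters independently from $\rho$ until the last two form a *trigger*, meaning that they have $x$-part $a\bar a$ or $y$-part $b\bar b$. The two cases exclude each other, because $(a,b)$ never occurs. Then append $j$ letters, with law $\sigma^1$ in the first case and $\sigma^2$ in the second. By Section 1.2, the stationary concatenation $\lambda_0$ is a joining, and it is monotone.

Let $k=j+2$ and suppose that $x_{[-k,0)}=a^k$. No trigger lies inside $[-k,0)$, since $x\ne\bar a$ and $y\ne b$ there. Site $-1$ therefore carries a single letter that completes no trigger, with $x_{-1}=a$ and $y_{-1}\ne b$. These facts determine the law of the continuation, which proves (S) for $x$.

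If moreover $x_0=\bar a$, then $z_{[1,j]}$ is drawn from $\sigma^1$, independently of all other letters. So (T) holds for $x$, with $r=j+1$, $u=\bar aX$ and $u'=\bar aX'$. The statements for $y$ follow by symmetry. ∎

### 4.2. Recoupling groups of blocks

Let $\lambda$ be admissible, and define the *marker*
$$m=a\,\bar a^{\,r+1}a^k .$$
Call $i$ a *cut* if $x_{[i-|m|,i)}=m$. For consecutive cuts $i<i'$, the word $z_{[i,i')}$ is a *block*.

Let $\lambda^*$ be $\lambda$ conditioned on a cut at $0$. Under $\lambda^*$ the blocks $(w_i)_{i\in\mathbb Z}$, with $w_0$ starting at $0$, form a stationary sequence. By (S), $(w_i)_{i<0}$ is independent of $(w_i)_{i\ge0}$. Hence the blocks are i.i.d., with a law that we call $\beta$. Their length is unbounded and has an exponential tail, and $\beta_1(X)=p(X)$ on the support of $\beta_1$.

Fix integers $L\geq |m|$ and $g\ge1$. A block is *long* if its length exceeds $L$, and *short* otherwise. Divide the short blocks between two successive long blocks into *groups* of $g$ consecutive blocks, starting from the left. Fewer than $g$ are left over. Let $\omega$ be the law of the concatenation of $g$ independent blocks, each conditioned to be short.

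Let $\kappa\ll\omega$ be a law with the same two marginals as $\omega$. Define $\lambda'$ by drawing $x$ from $\mu$ and then filling in $y$, independently on the different groups and ungrouped blocks:

- on a group with $x$-part $X$, use $\kappa(\cdot\mid X)$;
- on an ungrouped block with $x$-part $X$, use $\beta(\cdot\mid X)$.

The choice $\kappa=\omega$ gives back $\lambda$.

**Proposition 4.4.** *$\lambda'$ is an admissible joining, and $\lambda'\prec\lambda$.*

*Proof.* **Marginals.** By construction, $\lambda'$ is shift-invariant with first marginal $\mu$. Call the word between the ends of two successive long blocks a *segment*. Both $\lambda$ and $\lambda'$ are stationary concatenations of i.i.d. segments. Given the number of blocks in a segment, its groups and ungrouped blocks are independent, and the $y$-part of each has the same law under both measures. So the $y$-part of a segment has the same law under both, and the second marginal of $\lambda'$ is $\nu$.

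**A density.** Put $k'=L+|m|$ and take $M\ge k'+r$. Let $[s,t)$ be the interval that starts with the last long block contained in $(-\infty,-M)$ and ends with the first long block contained in $[M,\infty)$. The word $z^-=z_{[s,0)}$ is a function of the past, and $z^+=z_{[0,t)}$ is a function of the future. Together they determine the blocks and groups in $[s,t)$. Therefore
$$\lambda'(z^-,z^+)=h(z^-,z^+)\,\lambda(z^-,z^+),\qquad h=\prod_{\text{groups }w\text{ in }[s,t)}\frac{\kappa(w)}{\omega(w)}, \tag{5}$$
with $0/0=0$. As $M$ is arbitrary, $\lambda'\prec\lambda$. In particular, $(a,b)$ has probability zero under $\lambda'$, and we disregard words containing it.

**Property (S), with $k'$.** Let $E$ be either $\{x_{[-k',0)}=a^{k'}\}$ or $\{y_{[-k',0)}=b^{k'}\}$. On $E$, no marker lies inside $[-k',0)$, since a marker contains both $a$ and $\bar a$. So sites $-1$ and $0$ belong to the same long block.

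The groups to the left of this block are determined by $z^-$. On $E$, the positive cuts are determined by the future. In the first case this is because $x_{[-k',0)}$ is known. In the second it is because a marker begins with $a$, and so cannot begin in $[-k',0)$. Thus the groups to the right are determined by $z^+$, and
$$h=h_-(z^-)\,h_+(z^+)\quad\text{on }E.$$
The words $z^-$ and $z^+$ are independent under $\lambda(\cdot\mid E)$. By (5), they are independent under $\lambda'(\cdot\mid E)$. Letting $M\to\infty$ gives (S).

**Property (T), with $k'$.** Suppose that $x_{[-k',r+k')}$ is $a^{k'}ua^{k'}$ or $a^{k'}u'a^{k'}$. Neither word contains $\bar a^{\,r+1}$, so neither contains a marker. Hence $[0,r)$ lies in a long block, and replacing $u$ by $u'$ changes no cut and no group. The replacement leaves $h$ unchanged. By (T) for $\lambda$, it multiplies $\lambda(z^-,z^+)$ by $p(u')/p(u)$. By (5), it multiplies $\lambda'(z^-,z^+)$ by the same constant. As $M$ is arbitrary, (T) holds for $x$.

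Now suppose that $y=b$ on $[-k',0)\cup[r,r+k')$. A marker begins and ends with $a$ and is longer than $r$, so none lies inside $[-k',r+k')$. Again $[0,r)$ lies in a long block, and replacing $v$ by $v'$ leaves $h$ unchanged. The same argument gives (T) for $y$. ∎

### 4.3. The refinement step

We now choose $\kappa$ by means of the flows of Section 3.

**Proposition 4.5.** *For every admissible $\lambda$ and $\varepsilon>0$ there is an admissible $\lambda'\prec\lambda$ with $D_1(\lambda')>1-\varepsilon$. The same holds with $D_2$ in place of $D_1$.*

*Proof.* By symmetry it suffices to treat $D_1$. Fix an integer $j$, let $n$ be large, and put $g=(j+1)n$. Choose $L\ge r+k+|m|$ so large that a block is long with probability at most $n^{-2}$. The first $n$ blocks of a group form its *donor*, and the other $jn$ form its *receiver*.

**The donor.** The words $ua^km$ and $u'a^km$ are both $x$-parts of short blocks. Call such blocks *special*. Every block is preceded by $a^k$, so (T) gives
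$$\frac{\beta(ua^km,Y)}{p(u)}=\frac{\beta(u'a^km,Y)}{p(u')}\qquad\text{for all }Y. \tag{6}$$

Draw $n$ independent short blocks, with concatenation $(X_D,Y_D)$. Let $\mathcal G$ record everything about them except the choice between $u$ and $u'$ in each special block. In particular, $\mathcal G$ determines $Y_D$ and the number $S$ of special blocks. By (6), given $\mathcal G$, the $S$ choices are i.i.d., with probabilities proportional to $p(u)$ and $p(u')$.

For each value of $S$, fix a partition of $[0,1)$ into $2^S$ intervals whose lengths are the probabilities of the possible strings of choices. Let $J$ be the interval of the string that occurred. It is a function of $X_D$. Draw $U$ uniformly from $J$. Then $U$ is uniform on $[0,1)$ given $\mathcal G$, so it is independent of $Y_D$.

A short block is special with probability at least $p(ua^km)$. Hence there is $\delta>0$, not depending on $n$, such that
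$$\mathbb P(|J|>e^{-2\delta n})\to0. \tag{7}$$

**The receiver.** Let $\pi^n$ be the law of the concatenation of $jn$ independent short blocks. For $n\ge2j$ we have $(1-n^{-2})^{jn}\ge1/2$, so $\pi^n$ is at most twice the $\lambda^*$-law of $w_0\cdots w_{jn-1}$.

Since $\lambda^*\ll\lambda$, the strong laws for $\log p(x_{[0,\ell)})$ and $\log q(y_{[0,\ell)})$ hold under $\lambda^*$. So does the strong law for the block lengths. Together with (2), this shows that $(\pi^n)$ is regular. Apply Lemma 3.3 with a single finite set of mass at least $1-1/n$, and obtain $f^n$.

**The group.** Draw $X_R$ from $\pi_1^n$, independently of the donor and of $U$. Define $Y_R$ by $U\in I_{X_R}(Y_R)$, using the intervals of $f^n$. Let $\kappa$ be the law of $(X_DX_R,\,Y_DY_R)$.

The pair $(X_R,Y_R)$ has law $f^n\ll\pi^n$, so $\kappa\ll\omega$. The word $X_R$ is independent of $X_D$. The word $Y_R$ is a function of $(X_R,U)$, so it is independent of $Y_D$. Thus $\kappa$ has the marginals of $\omega$, and Proposition 4.4 gives an admissible $\lambda'\prec\lambda$.

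Call a group *good* if $J$ is contained in one of the intervals $I_{X_R}(\cdot)$. This depends only on the $x$-part of the group. In a good group, the $x$-part determines $Y_R$. By (7) and Lemmas 3.3 and 3.4, with $\theta=e^{-\delta n}$, the probability $\varepsilon_n$ that a group is not good tends to $0$.

**The determined sites.** Let $F$ be the event that $w_0$ does not belong to the receiver of a good group. If $w_0$ is ungrouped, one of $w_0,\dots,w_{g-1}$ is long. By stationarity, $w_0$ is equally likely to occupy each of the $g$ places in a group. Given which blocks are long, the $x$-part of each group has law $\omega_1$. Therefore
$$\lambda^*(F)\le\frac g{n^2}+\frac1{j+1}+\varepsilon_n\le\frac1j$$
for large $n$.

Suppose that site $0$ lies in the receiver of a good group. A finite window of $x$, reaching back past the preceding long block, shows this and determines $y_0$ under $\lambda'$. By the Palm inversion formula and the Cauchy–Schwarz inequality,
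$$1-D_1(\lambda')\le\frac{\mathbb E^*\big[|w_0|\mathbf 1_F\big]}{\mathbb E^*|w_0|}\le\frac{(\mathbb E^*|w_0|^2)^{1/2}}{\sqrt j\;\mathbb E^*|w_0|},$$
where $\mathbb E^*$ is expectation under $\lambda^*$. The law of $|w_0|$ depends on neither $j$ nor $n$. Choosing first $j$ and then $n$ large completes the proof. ∎

*End of the proof of Theorem 2.1.* Start from $\lambda_0$ and apply Proposition 4.5 alternately to $D_1$ and $D_2$, with $\varepsilon\to0$. This gives joinings with $\lambda_{i+1}\prec\lambda_i$ and $D_1(\lambda_i),D_2(\lambda_i)\to1$.

Their marginals are fixed, so a subsequence converges weakly to a joining $\lambda_\infty$. Cylinders are open and closed, so $\lambda_\infty\prec\lambda_i$ for every $i$. Hence $D_1(\lambda_\infty)=D_2(\lambda_\infty)=1$, and $\lambda_\infty$ is carried by the graph of a finitary isomorphism. This isomorphism is monotone because $\lambda_\infty\prec\lambda_0$. ∎

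### 4.4. Prescribed couplings

*Proof of Theorem 2.3.* If $H_\rho(x|y)=0$, then $\rho$ is the graph of a bijection, which gives the required isomorphism. Assume that $c:=H_\rho(x|y)/3>0$.

Let $\mathcal J$ be the set of joinings with one-site law $\rho$. It contains $\rho^{\mathbb Z}$ and is compact and metrisable in the weak topology. Let $\mathcal U_\varepsilon$ be the open set of $\lambda\in\mathcal J$ such that $\lambda(y_0\ne\psi(x))<\varepsilon$ for some function $\psi$ of finitely many coordinates. By approximation, allowing all measurable $\psi$ gives the same set.

We show that $\mathcal U_\varepsilon$ is dense. By symmetry, so is its analogue with the coordinates exchanged. Baire's theorem then gives an element of $\mathcal J$ under which each sequence is a function of the other, as required.

Fix $\lambda\in\mathcal J$ and an integer $j$. Let $\sigma$ be the $\lambda$-law of $z_{[0,j)}$.

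**The receiver.** The sequence $\pi^n=\sigma^{\otimes n}$ is regular. Partition its words according to the empirical distribution of their $n$ consecutive pieces of length $j$. The number of classes is polynomial in $n$, so Lemma 3.3 applies and gives $f^n$. Each class keeps its mass, so the expected empirical distribution under $f^n$ is still $\sigma$.

**The donor.** Let $(X_D,Y_D)$ have law $\rho^{\otimes n}$. Call a pair $(X,Y)$ typical if $\rho^{\otimes n}(X\mid Y)\le e^{-2cn}$. By the law of large numbers, the donor is typical with probability tending to $1$.

Put $N=\lceil e^{cn}\rceil$, and choose a function $\chi:A^n\to\{1,\dots,N\}$ uniformly at random. For fixed $Y$, let $S_i$ be the sum of $\rho^{\otimes n}(X\mid Y)$ over the typical pairs with $\chi(X)=i$. The $S_i$ have a common mean and variances at most $e^{-2cn}/N$. Hence
$$\mathbb E\sum_{i=1}^N|S_i-\mathbb ES_i|\le\sqrt N\,e^{-cn}\to0 .$$
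So we can fix $\chi$ such that $(\chi(X_D),Y_D)$ is within $o(1)$, in total variation, of a uniform index paired with an independent $Y_D$.

Maximal coupling, conditionally on $Y_D$, gives an index $i^*$ that is exactly uniform, is independent of $Y_D$, and equals $\chi(X_D)$ with probability tending to $1$. Divide $[0,1)$ into $N$ equal intervals. Draw $U$ uniformly from the one with index $i^*$, and let $J$ be the one with index $\chi(X_D)$.

Attach a receiver $(X_R,Y_R)$ using $U$ and $f^n$, as in Proposition 4.5. This gives a coupling $\kappa$ of $p^{(j+1)n}$ and $q^{(j+1)n}$. By Lemmas 3.3 and 3.4, with $\theta=e^{-cn/2}$, the word $Y_R$ equals a function of $(X_D,X_R)$ with probability tending to $1$.

**The joining.** Fix $a\in A$. Generate a word by drawing single letters from $\rho$ until one has $x$-part different from $a$, and then appending a sample from $\kappa$. Its stationary concatenation $\lambda_{j,n}$ is a joining. Its one-site law is $\rho$, by Wald's identity for the single letters and by construction for the donor and receiver.

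After $(j+1)n+1$ consecutive letters $a$ in $x$, the procedure must be drawing single letters. Such runs occur arbitrarily far to the left, so $x$ determines the positions of all donors and receivers. For $n$ large, site $0$ lies outside the receivers with probability at most $1/j$, and $\lambda_{j,n}\in\mathcal U_{2/j}$.

Finally, a window of length $\ell$ lies within one of the pieces of length $j$ of a receiver with probability at least $1-\ell/j$. Given this event, its law is the same as under $\lambda$. So $\lambda_{j,n(j)}\to\lambda$ for suitable $n(j)$, and $\mathcal U_\varepsilon$ is dense. ∎

## 5. Examples

### 5.1. Invertible thinning

Let $W=\{0,1\}$, and regard the letter $1$ as a particle. Take $p(1)=s>1/2$ and $q(1)=1-s$. Theorem 2.1 gives a deterministic, shift-equivariant rule that deletes particles from a Bernoulli configuration of density $s$ and leaves one of density $1-s$. Each deletion is decided from a finite window of the original configuration. Each deleted particle can be recovered from a finite window of the thinned one. This is the finitary form of the theorem of [13].

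### 5.2. Larger alphabets

The uniform law on $\{1,2,3,4\}$ dominates the law $(\frac12,\frac18,\frac18,\frac18,\frac18)$ on $\{0,\dots,4\}$. The geometric law $p(i)=2^{-i}$, $i\ge1$, dominates the uniform law on $\{0,1,2,3\}$. All four laws have entropy $\log4$, so each pair admits a monotone finitary isomorphism.

### 5.3. Partial orders

Apply Theorem 2.3 to a monotone coupling. It follows that, on any finite partially ordered set, a monotone isomorphism exists if and only if $p$ dominates $q$ and $H(p)=H(q)$. Statement (c) of Theorem 2.1, however, does not extend.

Let $W=\{a_1,a_2,b_0,b_1,b_2\}$, where the only strict relations are $a_i>b_i$ and $a_i>b_0$ for $i=1,2$. For $0<t\le1/3$, put
$$p(a_1)=p(a_2)=\tfrac12,\qquad q(b_1)=q(b_2)=t,\qquad q(b_0)=1-2t .$$
Then $p$ dominates $q$. As $t$ increases to $1/3$, the entropy $H(q)$ increases from $0$ to $\log3$. So both $H(p)>H(q)$ and $H(p)=H(q)$ occur in this family.

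**Proposition 5.1.** *For these laws, no monotone factor map is finitary.*

*Proof.* Suppose that $\phi$ is monotone and finitary. Since $q(b_0)>0$, there is a cylinder $\{x_{[-n,n]}=a_{i_{-n}}\cdots a_{i_n}\}$ on which $\phi(x)_0=b_0$ almost surely. The event $\{\phi(x)_{[-n,n]}=b_{i_{-n}}\cdots b_{i_n}\}$ has probability $t^{2n+1}>0$. By monotonicity, it is almost surely contained in that cylinder. But $\phi(x)_0\ne b_0$ on this event, a contradiction. ∎

## References

[1] R. K. Ahuja, T. L. Magnanti and J. B. Orlin. *Network Flows: Theory, Algorithms, and Applications.* Prentice Hall, 1993.

[2] K. Ball. Monotone factors of i.i.d. processes. *Israel J. Math.* **150** (2005).

[3] C. H. Bennett, G. Brassard and J.-M. Robert. Privacy amplification by public discussion. *SIAM J. Comput.* **17** (1988).

[4] R. Burton and A. Rothstein. Isomorphism theorems in ergodic theory. Technical report, Oregon State University, 1977.

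[5] A. del Junco. Bernoulli shifts of the same entropy are finitarily and unilaterally isomorphic. *Ergodic Theory Dynam. Systems* **10** (1990).

[6] R. Gouet, F. J. López and G. Sanz. Stochastic ordering, attractiveness and couplings in non-conservative particle systems. arXiv:2504.03326 (2025).

[7] A. E. Holroyd, R. Lyons and T. Soo. Poisson splitting by factors. *Ann. Probab.* **39** (2011).

[8] M. Keane and M. Smorodinsky. A class of finitary codes. *Israel J. Math.* **26** (1977).

[9] M. Keane and M. Smorodinsky. Bernoulli schemes of the same entropy are finitarily isomorphic. *Ann. of Math.* **109** (1979).

[10] D. Ornstein. Bernoulli shifts with the same entropy are isomorphic. *Adv. Math.* **4** (1970).

[11] A. Quas and T. Soo. A monotone Sinai theorem. *Ann. Probab.* **44** (2016).

[12] Ya. G. Sinai. On a weak isomorphism of transformations with invariant measure. *Mat. Sb.* **63** (1964).

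[13] T. Soo. A monotone isomorphism theorem. *Probab. Theory Related Fields* **167** (2017).

[14] V. Strassen. The existence of probability measures with given marginals. *Ann. Math. Statist.* **36** (1965).
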